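\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\BC}{{\mathcal M}_{\rm BC}}
\newcommand{\La}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title[Singular factors under differentiation]
{Singular factors under differentiation:\\ a boundary Gauss--Lucas theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonconstant function on the unit disk such that $f$ and $f'$ belong to the Smirnov class. We find all the relations between the singular inner factors of the functions $f-a$, $a\in\C$, and that of $f'$. The singular measure of $f-a$ is concentrated on countably many Beurling--Carleson sets, and it equals the restriction of the singular measure of $f'$ to the set where $f$ has radial limit $a$. In particular, singular factors always survive differentiation. Conversely, every system of measures compatible with these facts comes from some $f$. It follows that a singular inner function divides a nonzero Smirnov function with derivative of bounded characteristic if and only if its measure is concentrated on countably many Beurling--Carleson sets. We also obtain a boundary Gauss--Lucas theorem with no assumption on the modulus of $f$ or on its individual factors.
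\end{abstract}

\maketitle

\section{Introduction and results}

Differentiation lowers the multiplicity of an interior zero by one. A holomorphic function on the unit disk $\D$ may also have zeros of another kind, located on the circle $\T=\partial\D$ and recorded by its singular inner factor. We determine what differentiation does to these. Our only assumption is the one needed to pose the question: the function and its derivative both admit a canonical factorization.

The question belongs to a line that starts with the Gauss--Lucas theorem, which confines the critical points of a polynomial to the convex hull of its zeros, and continues with Walsh's hyperbolic version for finite Blaschke products. An infinite Blaschke product may have no critical points at all. Dyakonov \cite{D} therefore proposed to compare the whole inner factor of $f$ with that of $f'$, and asked when the first forces the second to be nontrivial.

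We need some notation; see \cite[Chapter II]{G} for the background. Let $m$ be normalized Lebesgue measure on $\T$, and let $P[\,\cdot\,]$ denote the Poisson integral. All measures on $\T$ are finite Borel measures. If $f\not\equiv0$ is in the Nevanlinna class $\cN$, then
\begin{equation}\label{canon}
\log|f|=\log|B|+P[w]-P[s(f)]\quad\text{on }\D,
\end{equation}
where $B$ is a Blaschke product, $w\in L^1(m)$ is the boundary function of $\log|f|$, and $s(f)$ is a real singular measure. The function $f$ is in the Smirnov class $\cN^+$ exactly when $s(f)\ge0$. Its singular inner factor is then $S_{s(f)}$, where
$$S_\mu(z):=\exp\left\{-\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi)\right\}.$$
An inner function $\theta$ {\it divides} $g\in\cN^+$ if $g/\theta\in\cN^+$. The {\it boundary spectrum} $\sigma(\theta)$ is the set of points of $\T$ across which $\theta$ is not analytic. We write $f^*(\ze)$ for the radial limit of $f$ at $\ze\in\T$, when it exists and is finite, and we put
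$$\cN^+_1:=\{f\in\cN^+:\,f'\in\cN^+\}.$$
A compact set $E\subset\T$ is a {\it Beurling--Carleson set} if it is empty or $\log\dist(\cdot,E)\in L^1(m)$. Let $\BC$ be the class of real measures that are concentrated on a countable union of such sets.

The singular factor of $f$ is known to divide $f'$ under extra hypotheses. Caughran and Shields \cite{CS} proved this for $f'\in H^1$, and Ahern and Clark \cite{AC} for inner functions with $f'\in\cN$. Dyakonov \cite{D} deduced it when the Blaschke, singular and outer factors of $f$ each have their derivative in $\cN^+$.

The finer theory has been developed for inner functions. Cullen \cite{Cu} showed that $S_\mu'\in\cN$ if $\mu\ge0$ lives on a Beurling--Carleson set. Ivrii \cite{I1} proved that the measures $s(\theta')$, with $\theta$ inner and $\theta'\in\cN$, are exactly the positive members of $\BC$. Thus $S_\mu'\in\cN$ implies $\mu\in\BC$; see also \cite{IN}. Ivrii and Kreitner \cite{IK} studied the radial limits of such $\theta$ with respect to $s(\theta')$. Recently Ivrii \cite{I2} parametrized all inner functions, up to M\"obius maps, by the invariant subspaces that their derivatives generate in a weighted Bergman space.

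The general case does not reduce to the inner one, because the inner factor of a function in $\cN_1^+$ need not have its derivative in $\cN$ (see Example 1 in Section 5). Our first theorem says exactly how much an outer factor can compensate for.

\begin{thm}\label{thm:one}
For a real singular measure $\mu$ on $\T$, the following are equivalent.

{\rm (a)} There is $f\in\cN$, $f\not\equiv0$, with $f'\in\cN$ and $s(f)=\mu$.

{\rm (b)} $\mu\in\BC$.

\noindent If $\mu\ge0$ satisfies {\rm (b)}, then $S_\mu F\in\cN_1^+$ for some outer function $F$.
\end{thm}

Thus, if a positive singular measure $\mu$ is not in $\BC$, then {\it every} nonzero function in the ideal $S_\mu H^\infty$ has a derivative of unbounded characteristic. The next theorem is the rule by which boundary zeros are differentiated.

\begin{thm}\label{thm:two}
Let $f\in\cN_1^+$ be nonconstant. Then $f^*$ exists $s(f')$-almost everywhere, and for every $a\in\C$,
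\begin{equation}\label{rule}
s(f-a)=s(f')\big|_{\{f^*=a\}}.
\end{equation}
In particular, the singular inner factor of $f$ divides $f'$.
\end{thm}

The sets $\{f^*=a\}$ are disjoint, so \eqref{rule} yields the defect relation
$$\sum_{a\in\C}s(f-a)\le s(f').$$
Hence $f-a$ has a nontrivial singular factor for at most countably many $a$. For a general $f\in\cN^+$, the theorem of Frostman and Rudin \cite{R} says that these values form a set of capacity zero. Our third theorem solves the inverse problem for this defect relation.

\begin{thm}\label{thm:three}
Let $\nu$ and $\mu_a$ $(a\in\C)$ be nonnegative singular measures on $\T$. There exists a nonconstant $f\in\cN_1^+$ with
$$s(f')=\nu\qquad\text{and}\qquad s(f-a)=\mu_a\quad\text{for all }a\in\C$$
if and only if the following three conditions hold.

{\rm (i)} Each $\mu_a$ belongs to $\BC$.

{\rm (ii)} The $\mu_a$ are restrictions of $\nu$ to pairwise disjoint Borel sets.

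{\rm (iii)} The measure $\tau:=\nu-\sum_a\mu_a$ has no atoms.
\end{thm}

For a single value the answer reads as follows: {\it $S_\mu$ and $S_\nu$ are the singular factors of a nonconstant function in $\cN_1^+$ and of its derivative if and only if $\mu\in\BC$, $\mu\le\nu$ and $\nu-\mu\perp\mu$.} To get the sufficiency, take $\mu_0=\mu$, let $\mu_1$ be the atomic part of $\nu-\mu$, and let all other $\mu_a$ vanish.

We turn to consequences. Call a Blaschke product $B$ {\it tame at} $\ze\in\T$ if there is $w\in L^1(m)$ such that
\begin{equation}\label{tame}
(1-|a|^2)|B'(a)|\ge\exp\{-P[w](a)\}
\end{equation}
for all zeros $a$ of $B$ in some neighborhood of $\ze$. When imposed at all zeros, \eqref{tame} characterizes the free interpolating sequences for $\cN^+$; see \cite{HMNT}.

\begin{cor}\label{cor:gl}
Let $f\in\cN_1^+$ be nonconstant, with Blaschke factor $B$ and singular factor $S$, and let $J$ be the inner factor of $f'$. Then $\sigma(J)$ contains $\sigma(S)$ and every point at which $B$ is not tame. If $f'$ is outer, then $S=1$ and \eqref{tame} holds, with a single $w$, at all zeros of $f$.
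\end{cor}

Unlike \cite[Theorem 1.1]{D}, this requires neither that $|f|=1$ on part of $\T$ nor that the separate factors of $f$ lie in $\cN_1^+$. It does not contain that theorem, which uses the extra hypotheses to reach sparser sequences of zeros.

\begin{cor}\label{cor:app}
{\rm (a)} Let $f_0,\dots,f_n$ be linearly independent functions whose derivatives of orders $0,\dots,n$ belong to $\cN^+$. Then the singular factor of every nontrivial linear combination of the $f_j$ divides their Wronskian.

{\rm (b)} If $\varphi$ is univalent on $\D$ and $\varphi',\varphi''\in\cN$, then $\varphi'$ is outer. In particular, a Jordan domain with rectifiable boundary is a Smirnov domain whenever its Riemann map satisfies $\varphi''\in\cN$.
\end{cor}

For functions with $f_j^{(n)}\in H^1$, part (a) goes back to \cite{DW}.

Two limitations should be stated. Our description is complete for singular factors, whereas for simple zeros Corollary \ref{cor:gl} gives only a sufficient condition for $J$ to be nontrivial. Also, the necessary conditions apply in particular to self-maps of the disk, but we do not claim that the functions we construct are bounded.

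Sections 2, 3 and 4 contain the proofs of the three theorems, and the corollaries are derived at the end of Section 3. Section 5 gives two examples.

\section{Proof of Theorem \ref{thm:one}}

The letters $C$ and $c$ denote positive constants that may change from line to line. We first record how Blaschke factors will be controlled.

\begin{lem}\label{lem:bl}
For each Blaschke product $B$ with zeros $\{a_j\}$ there is a function $k_B\ge0$ on $\T$ such that $\int k_B\,dm\le C\sum_j(1-|a_j|)$ and, for $\ze\in\T$, $\frac12\le r<1$ and $0<\eps\le\frac12$,
\begin{gather}
\log\frac1{|B(r\ze)|}\le P[k_B](r\ze)+k_B(\ze),\label{bl1}\\
\frac1{\eps(1-r)}\int_r^{r+\eps(1-r)}\log\frac1{|B(t\ze)|}\,dt\le\frac C\eps\,P[k_B](r\ze).\label{bl2}
\end{gather}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
By additivity, we may assume that $B$ has a single zero $a=(1-\de)\xi_0$, where $\xi_0\in\T$. Let $I=\{\xi\in\T:|\xi-\xi_0|<\de\}$ and
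$$k_B(\xi)=C_0\,\chi_I(\xi)\log\frac{12\de}{|\xi-\xi_0|},$$
with a large absolute constant $C_0$. If $|z-a|\ge\de/4$, then $|z-\xi|\le9|z-a|$ for $\xi\in I$, so
$$\log\frac1{|B(z)|}\le\frac{(1-|a|^2)(1-|z|^2)}{2|z-a|^2}\le P[k_B](z).$$
If $|z-a|<\de/4$, then $\log(1/|B(z)|)\le\log(3\de/|z-a|)$. When, in addition, $z=r\ze$ with $r\ge\frac12$, we have $|\ze-\xi_0|\le4|z-a|<\de$, so this bound is at most $k_B(\ze)$. This proves \eqref{bl1}.

In \eqref{bl2}, the part of the segment where $|t\ze-a|\ge\de/4$ is handled by the first estimate and Harnack's inequality. If the remaining part is nonempty, then $\de\le C(1-r)$ and $P[k_B](r\ze)\ge c$. The integral over that part is at most $C\de$, because $|t\ze-a|\ge|t-|a||$.
\end{proof}

If $E\subset\T$ is a nonempty compact set with $m(E)=0$, we divide $\T\setminus E$ into {\it Whitney arcs} $Q$. These have disjoint interiors, and their lengths $\ell_Q$ satisfy $100\ell_Q\le\dist(Q,E)\le1000\ell_Q$. Let $\ze_Q$ be the midpoint of $Q$ and put $L_Q=\log(1/\ell_Q)$. The disks $D_Q=\{z:|z-\ze_Q|<10\ell_Q\}$ have bounded overlap, and $E$ is a Beurling--Carleson set if and only if $\sum_Q\ell_QL_Q<\infty$.

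\medskip\noindent{\it Proof that {\rm (a)} implies {\rm (b)}.}
We may assume that $f$ is nonconstant. Write $f$ as in \eqref{canon}, with $s(f)=\mu$. Let $\ka$ be one of the measures $\mu^+$, $\mu^-$, and let $\ka'$ be the other. Put
$$U=P[\ka],\qquad V=P[\ka']+P[1+|w|+k_B].$$
The measure defining $V$ is singular with respect to $\ka$. By the relative Fatou theorem \cite{Do}, $V/U\to0$ radially $\ka$-a.e. By Egorov's theorem, $\ka$ is concentrated on countably many compact sets of Lebesgue measure zero, on each of which the convergence is uniform. Let $E\ne\emptyset$ be one of them. We shall show that $E$ is a Beurling--Carleson set.

For a Whitney arc $Q$, the point $z_Q=(1-\ell_Q)\ze_Q$ is at a bounded hyperbolic distance from the set $(1-\ell_Q)E$. Harnack's inequality therefore gives
\begin{equation}\label{heavy}
V(z_Q)/U(z_Q)\to0\quad\text{as }\ell_Q\to0.
\end{equation}

Put $h=f'/f$. Since $Bh\in\cN$, there is a measure $\alpha\ge0$ on $\T$ with $\log|Bh|\le P[\alpha]$. Let $\alpha_Q$ be the restriction of $\alpha$ to $D_Q$. Let $B_Q$ be the subproduct of $B$ formed from the zeros in $D_Q$, and write $k_Q=k_{B_Q}$. The numbers
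$$M_Q:=\|\alpha_Q\|+\int k_Q\,dm$$
have a finite sum. It is thus enough to prove that $M_Q\ge c_0\ell_QL_Q$ for all sufficiently short $Q$, with some $c_0>0$.

The main point is that, close to $Q$, the function $h$ is controlled by the local masses alone, up to a small power of $1/\ell_Q$. Namely, there is an absolute constant $\eta\in(0,1)$ such that, for all sufficiently short $Q$,
\begin{equation}\label{key}
\log|B_Qh|(r\ze)\le P[\alpha_Q](r\ze)+\tfrac14L_Q,\qquad\ze\in Q,\quad1-\eta\ell_Q\le r<1.
\end{equation}
We postpone the proof of \eqref{key} and first finish the argument.

Suppose that $M_Q<c_0\ell_QL_Q$. The radial maximal function of a Poisson integral satisfies a weak type $(1,1)$ inequality. So, if $c_0$ is a small enough absolute constant, there is a set $Q'\subset Q$ with $m(Q')\ge\frac12m(Q)$ on which
$$\sup_{r}\bigl(P[\alpha_Q]+P[k_Q]\bigr)(r\ze)+k_Q(\ze)\le\tfrac14L_Q.$$
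Let $r_Q=1-\eta\ell_Q$. By \eqref{key} and \eqref{bl1}, we have $|h(r\ze)|\le\ell_Q^{-1/2}$ for $\ze\in Q'$ and $r_Q\le r<1$. Integrating along the radius, we get
$$\bigl|\log|f(r_Q\ze)|-w(\ze)\bigr|\le1\quad\text{for a.e. }\ze\in Q'.$$
Together with \eqref{canon} and \eqref{bl1}, this yields
$$U(r_Q\ze)\le V(r_Q\ze)+|w(\ze)|+k_B(\ze)\quad\text{for a.e. }\ze\in Q'.$$
Now average over $Q'$. The values of $U$ and $V$ at $r_Q\ze$ are comparable to their values at $z_Q$, and the mean of $|w|+k_B$ over $Q'$ is at most $CV(z_Q)$. Hence $U(z_Q)\le CV(z_Q)$. By \eqref{heavy}, this is impossible for short $Q$, as required.

We now prove \eqref{key}, writing $\ell=\ell_Q$ and $L=L_Q$. Let $A$ be the closed arc of length $2\ell$ centered at $\ze_Q$, and let $p,q$ be its endpoints. Put $\omega=P[\chi_{\T\setminus A}]$ and $\Delta=\{z\in\D:\omega(z)<\frac12\}$. The domain $\Delta$ is bounded by $A$ and by the hyperbolic geodesic $\gamma$ joining $p$ to $q$, and it lies within distance $2\ell$ of $\ze_Q$. From the formula
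$$h(z)=\sum_j\frac{1-|a_j|^2}{(z-a_j)(1-\bar a_jz)}+\int_\T\frac{2\xi}{(\xi-z)^2}\,(w\,dm-d\mu)(\xi),$$
where $\{a_j\}$ are the zeros of $f$, we obtain
\begin{equation}\label{ceiling}
|B_Q(z)h(z)|\le C_f(1-|z|)^{-2},\qquad z\in\gamma,
\end{equation}
with $C_f$ independent of $Q$. Indeed, for $a_j\in D_Q$ we use $|B_Q(z)|\le|z-a_j|/|1-\bar a_jz|$, while for $a_j\notin D_Q$ we have $|z-a_j|\ge8\ell\ge1-|z|$.

Let $R(z)=(z-p)(z-q)/(9\ell^2)$. Then $|R|\le1$ on $\Delta$, and $|R(z)|\le C(1-|z|)/\ell$ on $\gamma$. By \eqref{ceiling}, $\log|R^2B_Qh|\le3L$ on $\gamma$ when $\ell$ is small. The function
$$v=\log|R^2B_Qh|-P[\alpha_Q]-6L\omega$$
is subharmonic in $\D\cap D_Q$, and we have just seen that $v\le0$ on $\gamma$. In $\Delta$ we also have
$$v\le P[\alpha-\alpha_Q]+\log|B_Q/B|,$$
and the right-hand side tends to $0$ at every point of $A$. By the maximum principle, $v\le0$ in $\Delta$. At the points $r\ze$ occurring in \eqref{key} we have $\omega\le C\eta$ and $|R|\ge c$. Choose $\eta$ so that $\omega\le\frac1{48}$ there. Then $\log|B_Qh|\le P[\alpha_Q]+\frac18L+C$ at these points, and \eqref{key} follows.

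\medskip\noindent{\it Proof that {\rm (b)} implies {\rm (a)}.}
We equip $\cN^+$ with the metric given by
$$\|g\|_0=\int_\T\log(1+|g|)\,dm.$$
This makes $\cN^+$ a complete metric vector space, in which convergence implies locally uniform convergence in $\D$; see \cite{Y}. Multiplication by an inner function is an isometry, so divisibility by a given inner function is preserved under limits.

Let $\rho\ge0$ be a measure on a compact set $E\subset\T$ with $m(E)=0$. For $\frac12\le r<1$, put
\begin{equation}\label{theta}
\Theta_{\rho,r}(z)=S_\rho(z)/S_\rho(rz).
\end{equation}
This is $S_\rho$ times an invertible element of $H^\infty$. As $r\to1$, it tends to $1$ uniformly in a neighborhood of each point of $\overline\D\setminus E$. Since $|z-\xi|\le2|rz-\xi|$ for $z\in\D$ and $\xi\in\T$, we also have
\begin{equation}\label{logder}
|\Theta_{\rho,r}'(z)/\Theta_{\rho,r}(z)|\le C\|\rho\|\dist(z,E)^{-2},\qquad z\in\D.
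\end{equation}

Suppose now that $E\ne\emptyset$ is a Beurling--Carleson set, and let $O_E$ be the outer function with boundary modulus $\dist(\cdot,E)^2$. Comparison with the outer functions $(z-\xi)^2$, $\xi\in E$, shows that
\begin{equation}\label{oe}
|O_E(z)|\le\dist(z,E)^2,\qquad z\in\D.
\end{equation}
Thus $O_E\Theta_{\rho,r}'/\Theta_{\rho,r}$ is bounded, and so $\Theta_{\rho,r}'/\Theta_{\rho,r}\in\cN^+$. By dominated convergence, $\|\Theta_{\rho,r}'/\Theta_{\rho,r}\|_0\to0$ as $r\to1$.

Given $\mu\in\BC$, write $\mu=\sum_n\eps_n\rho_n$, where $\eps_n=\pm1$, each $\rho_n\ge0$ lives on a Beurling--Carleson set, and $\sum_n\|\rho_n\|<\infty$. Choose $r_n$ so that $\Theta_n=\Theta_{\rho_n,r_n}$ satisfies $\|\Theta_n'/\Theta_n\|_0\le2^{-n}$. Then
$$f:=\prod_n\Theta_n^{\eps_n}=S_\mu F,$$
where $F$ is the outer function with $\log|F(\ze)|=\sum_n\eps_nP[\rho_n](r_n\ze)$; this series converges in $L^1(m)$. Moreover, $f'/f=\sum_n\eps_n\Theta_n'/\Theta_n\in\cN^+$. Hence $f'\in\cN$, and $f\in\cN_1^+$ if $\mu\ge0$. The theorem is proved.

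\section{Proof of Theorem \ref{thm:two}}

We begin by reading $s(g)$ from the radial behavior of a function $g\in\cN$, $g\not\equiv0$. Let $\ka\ge0$ be a singular measure and $U=P[\ka]$. Let $d$ be the density, with respect to $\ka$, of the $\ka$-absolutely continuous part of $s(g)$. Then, for $\ka$-a.e. $\ze$, we have $U(r\ze)\to\infty$ and
\begin{equation}\label{upper}
\log|g(r\ze)|\le-(d(\ze)+o(1))\,U(r\ze)\quad\text{as }r\to1.
\end{equation}
Moreover, for each fixed $\eps\in(0,\frac12]$ one can choose $t=t(r)\in[r,r+\eps(1-r)]$ so that
\begin{equation}\label{lower}
\log|g(t\ze)|\ge-(d(\ze)+o(1))\,U(t\ze)\quad\text{as }r\to1.
\end{equation}
Indeed, let $B$ be the Blaschke factor of $g$. The relative Fatou theorem shows that $(\log|g/B|)/U\to-d$ and $P[1+k_B]/U\to0$ radially $\ka$-a.e. This gives \eqref{upper}, and \eqref{lower} follows from \eqref{bl2} and Harnack's inequality.

The next fact is known from the work of Shapiro \cite{Sh} and Korenblum \cite{K}. We include the short proof.

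\begin{lem}\label{lem:growth}
Let $g\in\cN$, $g\not\equiv0$, and suppose that $|g(z)|\le C(1-|z|)^{-2n}$ for some integer $n\ge1$. Then $s(g)^-(E)=0$ for every Beurling--Carleson set $E$.
\end{lem}

\begin{proof}
Let $\Omega=\{z\in\D:\dist(z,E)<2(1-|z|)\}$. By \eqref{oe}, the functions $O_E(z)^ng(rz)$, $0<r<1$, are uniformly bounded on $\partial\Omega\cap\D$, and each tends to $0$ at the points of $\partial\Omega\cap\T=E$. By the maximum principle, $O_E^ng$ is bounded on $\Omega$, and hence on every radius ending in $E$. Now apply \eqref{lower} to $O_E^ng$, with $\ka=s(g)^-|_E$ and $d=-1$. It shows that this function is unbounded on $\ka$-almost every radius. Thus $\ka=0$.
\end{proof}

Now let $f\in\cN_1^+$ be nonconstant and fix $a\in\C$. Put $\nu=s(f')$, $\mu=s(f-a)$ and $X=\{f^*=a\}$, which is a Borel set.

We first show that $\mu\le\nu|_X$. Write $f-a=BS_\mu F$ with $F$ outer, and consider
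$$g:=\frac{f'}{S_\mu F}=B'+B\,\frac{(S_\mu F)'}{S_\mu F}.$$
The first expression shows that $g\in\cN$ and $s(g)=\nu-\mu$. The second shows that $|g(z)|\le C(1-|z|)^{-2}$. By Lemma \ref{lem:growth}, $(\nu-\mu)^-$ vanishes on all Beurling--Carleson sets. But $(\nu-\mu)^-\le\mu$, and $\mu\in\BC$ by Theorem \ref{thm:one}. Therefore $\mu\le\nu$. Applying \eqref{upper} to $f-a$ with $\ka=\mu$, we see that $\mu$ is concentrated on $X$. Hence $\mu\le\nu|_X$.

For the opposite inequality, let $U=P[\nu]$ and $d=d\mu/d\nu$. By \eqref{upper}, for $\nu$-a.e. $\ze$ we have
\begin{equation}\label{small}
|f'(r\ze)|\le\exp\{-(1+o(1))U(r\ze)\}\to0.
\end{equation}
In particular, $f^*(\ze)$ exists. Fix such a point $\ze\in X$ at which \eqref{lower} holds for $f-a$, with $\ka=\nu$. Since $U(r\ze)\to\infty$, there are $r$ arbitrarily close to $1$ such that $U(t\ze)\ge U(r\ze)$ for all $t\in[r,1)$. For these $r$, integration of \eqref{small} gives
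$$|f(t\ze)-a|\le\exp\{-(1+o(1))U(r\ze)\},\qquad r\le t<1.$$
For $t\in[r,r+\eps(1-r)]$, Harnack's inequality gives $U(t\ze)\le\frac{1+\eps}{1-\eps}U(r\ze)$. Comparison with \eqref{lower} now yields $d(\ze)\ge\frac{1-\eps}{1+\eps}$. As $\eps$ is arbitrary, $d\ge1$ holds $\nu$-a.e. on $X$. This completes the proof of \eqref{rule}.

\begin{proof}[Proof of Corollary \ref{cor:gl}]
Since $S$ divides $J$, we have $\sigma(S)\subset\sigma(J)$. Write $f=BSF$ and $f'=JG$ with $F,G$ outer, and put
$$H=P\bigl[1+|\log|F||+|\log|G||+k_B\bigr].$$
Let $\ze\notin\sigma(J)$, so that $|S|\ge|J|\ge\frac12$ near $\ze$. At a zero $a=r\xi$ of $B$ sufficiently close to $\ze$ we have
$$|B'(a)|\ge|f'(a)/F(a)|\ge e^{-CH(a)}.$$
For $r\le t\le(1+r)/2$, integration of $f'$ from $a$ gives $|f(t\xi)|\le(1-r)e^{CH(a)}$. On the other hand, \eqref{bl2} provides such a $t$ with $|f(t\xi)|\ge e^{-CH(a)}$. Thus $1-|a|\ge e^{-CH(a)}$, and \eqref{tame} follows. If $f'$ is outer, the same argument applies to every zero with $|a|\ge\frac12$. The other zeros are simple and finite in number, so they are covered by adding a constant to $w$.
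\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:app}]
(a) Let $g$ be a nontrivial linear combination of the $f_j$. Up to a nonzero constant, the Wronskian equals a determinant with entries in $\cN^+$ and first column $(g,g',\dots,g^{(n)})$. By repeated use of Theorem \ref{thm:two}, the singular factor of $g$ divides every entry of this column.

(b) By Koebe's distortion theorem, Lemma \ref{lem:growth} applies to both $\varphi'$ and $1/\varphi'$. So $|s(\varphi')|$ vanishes on all Beurling--Carleson sets. By Theorem \ref{thm:one}, $s(\varphi')\in\BC$. Hence $s(\varphi')=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Conditions (i) and (ii) are necessary by Theorems \ref{thm:one} and \ref{thm:two}. Condition (iii) is necessary because $f^*$ exists at each atom of $s(f')$, so that each atom belongs to one of the sets $\{f^*=a\}$.

Assume now (i)--(iii), and put $\mu=\sum_a\mu_a$. By (ii), only countably many terms are nonzero. We first construct a function with all the required divisibility properties. A random perturbation will then remove any unwanted singular factors.

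\medskip\noindent{\it Step 1: separating two compact sets.}
Let $\La$ be the algebra of holomorphic functions on $\D$ with bounded derivative, normed by $\|g\|_\La=\|g\|_\infty+\|g'\|_\infty$. Given a nonempty Beurling--Carleson set $E$ with Whitney arcs $Q_1,Q_2,\dots$, we follow Carleson \cite{Ca} and put
$$O_{E,j}(z)=\exp\left\{-C_1\sum_{i\ge j}\frac{\ell_{Q_i}L_{Q_i}\ze_{Q_i}}{(1+\ell_{Q_i})\ze_{Q_i}-z}\right\}.$$
(If $E=\emptyset$, let $O_{E,j}=1$.) The $i$th term has positive real part on $\overline\D$, and this real part is at least $cL_{Q_i}$ on $Q_i$. The real parts are summable in $L^1(m)$, so $O_{E,j}$ is outer. The pole of the $i$th term is at distance $\ell_{Q_i}$ from $\D$ and at most $C\ell_{Q_i}$ from $E$. Consequently, if $C_1$ is a large absolute constant, then on $\D$ we have
\begin{equation}\label{oej}
|O_{E,j}|\le\min\{1,\,C(j)\dist(\cdot,E)^2\},\qquad|O_{E,j}'/O_{E,j}|\le C\dist(\cdot,E)^{-2},
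\end{equation}
where the last constant does not depend on $j$. Near each point of $\overline\D\setminus E$, the functions $O_{E,j}$ are analytic and zero-free, and they tend uniformly to $1$ as $j\to\infty$. Note that $S_\rho O_{E,j}\in\La$ whenever $\rho\ge0$ lives on $E$.

For an inner function $\theta$ and $g\in H^\infty$, let $\|g\|_\theta$ be the norm of $g$ in the quotient algebra $H^\infty/\theta H^\infty$. If $\theta$ is singular and $W$ is an open neighborhood of $\sigma(\theta)$ in $\C$, then
\begin{equation}\label{local}
\|g\|_\theta\le C(\theta,W)\sup_{W\cap\D}|g|.
\end{equation}
To see this, take a smooth function $\psi$ that has compact support in $W$ and equals $1$ near $\sigma(\theta)$. The function $1/\theta$ is bounded on $\D\cap\{\psi\ne1\}$. Let $u$ be the solution of $\bar\partial u=\chi_\D\,g\,\bar\partial\psi/\theta$ given by the Cauchy transform. Then $\psi g-\theta u$ is holomorphic on $\D$ and is bounded by the right-hand side of \eqref{local}. It differs from $g$ by an element of $\theta H^\infty$.

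\begin{lem}\label{lem:sep}
Let $S$ and $\theta$ be singular inner functions, possibly constant, whose measures live on disjoint compact sets $K$ and $Y$ respectively. Suppose that $K$ is a Beurling--Carleson set and $m(Y)=0$.

{\rm (a)} For each $g\in H^\infty$ there is $v\in\La$ such that $S$ divides $v$, $\theta$ divides $v'-g$, and $\|v\|_\La\le C\|g\|_\theta$. Here $C$ does not depend on $g$.

{\rm (b)} There is a nonzero $e\in\La$ whose singular factor is exactly $S$, such that $\theta$ divides $e'$ and $e$ is invertible in $H^\infty/\theta H^\infty$.

{\rm (c)} If $Y$ is also a Beurling--Carleson set, then there is $e\in\La$ such that $S$ divides $e$ and $\theta$ divides $1-e$.
\end{lem}

\begin{proof}
The function $\Phi_0=SO_{K,1}\in\La$ is analytic and zero-free near $Y$, and $Y$ is polynomially convex. By Runge's theorem, $1/\Phi_0$ is a uniform limit of polynomials on a neighborhood of $Y$. In view of \eqref{local}, there is a polynomial $p\not\equiv0$ such that $\Phi=p\Phi_0$ satisfies
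$$\|\Phi-1\|_\theta+\|\Phi'\|_\theta\le\tfrac18.$$
For $u\in H^\infty$, put $Tu(z)=\Phi(z)\int_0^zu$. Then $T$ maps $H^\infty$ boundedly into $\La$, and $\|(Tu)'-u\|_\theta\le\frac18\|u\|_\infty$. Successive approximation now yields, for each $g\in H^\infty$, a function $u$ with $\|u\|_\infty\le2\|g\|_\theta$ and $\|(Tu)'-g\|_\theta=0$. This proves (a).

For (b), apply this to $g=\Phi'$ and put $e=\Phi-Tu=\Phi\cdot(1-\int_0^zu)$. The last factor is invertible in $H^\infty$, since $\|u\|_\infty\le\frac14$, and $\Phi$ is invertible modulo $\theta H^\infty$.

For (c), note that $\Phi_0$ and $\Psi_0=\theta O_{Y,1}$ belong to $\La$ and have no common zero in $\overline\D$. They therefore generate the unit ideal of the disk algebra. So there are polynomials $p,q$ with $\|p\Phi_0+q\Psi_0-1\|_\infty<1$, and we take $e=p\Phi_0/(p\Phi_0+q\Psi_0)$.
\end{proof}

\medskip\noindent{\it Step 2: imposing infinitely many conditions.}
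By (i), (ii) and inner regularity, we can write $\nu=\sum_{n\ge1}\rho_n$, where the $\rho_n$ are restrictions of $\nu$ to pairwise disjoint compact sets $E_n$ of Lebesgue measure zero (possibly empty). We can also arrange that each index $n$ is of one of two kinds. For a {\it pinned} index, $E_n$ is a Beurling--Carleson set and $\rho_n\le\mu_{a_n}$ for some $a_n\in\C$. For a {\it free} index, $\rho_n\le\tau$. Write $S_n=S_{\rho_n}$.

Given numbers $b_n\in\C$, consider the following conditions on a function $f$:
\begin{equation}\tag{$C_n$}
\begin{cases}
S_n\text{ divides }f-b_n&\text{if $n$ is pinned},\\
S_n\text{ divides }f'&\text{if $n$ is free}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:ind}
Let $N\ge0$, let $f_N\in\La$ satisfy $(C_1),\dots,(C_N)$, and let $0<\de<1$. Then there is $f\in\cN_1^+$ satisfying every $(C_n)$ such that
$$\left\|\frac{f-f_N}\de\right\|_0\le4\sum_{n>N}\|\rho_n\|+\de,\qquad\max_{|z|\le1-\de}|f(z)-f_N(z)|\le\de.$$
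\end{lem}

\begin{proof}
We need one more property of the functions \eqref{theta}:
\begin{equation}\label{radial}
\sup_{0\le t<1}\log|\Theta_{\rho,r}(t\ze)|\le4P[\rho](r\ze),\qquad\ze\in\T.
\end{equation}
Put $u(t)=P[\rho](t\ze)$, so that $\log|\Theta_{\rho,r}(t\ze)|=u(rt)-u(t)$. For $0\le x\le r$, Harnack's inequalities give
$$u(x)\le\frac{2(1-x)}{1-r}\,u(r),\qquad|u'(x)|\le\frac{2u(x)}{1-x}\le\frac{4u(r)}{1-r}.$$
If $t\ge r$, the first bound gives $u(rt)\le4u(r)$. If $t<r$, the second gives $u(rt)-u(t)\le4u(r)$. This proves \eqref{radial}.

Suppose that $g\in\La$ satisfies $(C_1),\dots,(C_{n-1})$. We claim that there are $v_j\in\La$ such that $g+v_j$ satisfies $(C_1),\dots,(C_n)$, $v_j\to0$ locally uniformly in $\D$, and
\begin{equation}\label{cost}
\limsup_{j\to\infty}\|v_j/\de\|_0\le4\|\rho_n\|,\qquad\limsup_{j\to\infty}\|v_j'\|_0\le4\|\rho_n\|.
\end{equation}
We may assume that $\rho_n\ne0$. For $j\ge2$, let $r_j=1-1/j$ and $\Theta_j=\Theta_{\rho_n,r_j}$. Let $S$ be the product of the $S_k$ over the pinned $k<n$, and let $\theta$ be their product over the free $k<n$.

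Suppose first that $n$ is free. Take $e$ from Lemma \ref{lem:sep}(b) for the pair $(S,\theta S_n)$, and choose $q\in H^\infty$ so that $\theta S_n$ divides $1-eq$. Put
$$v_j(z)=e(z)\int_0^z(\Theta_j-1)qg'.$$
Then $v_j\in\La$, $S$ divides $v_j$, and
$$(g+v_j)'=e'\int_0^z(\Theta_j-1)qg'+(1-eq)g'+\Theta_jeqg'.$$
Each of the three terms is divisible by $\theta S_n$, so $(C_1),\dots,(C_n)$ hold.

Suppose next that $n$ is pinned. Take $e$ from Lemma \ref{lem:sep}(c) for the pair $(S,S_n)$, and put
$$x_j=(b_n-g)\,e\,(1-\Theta_jO_{E_n,j}).$$
By \eqref{logder} and \eqref{oej}, $x_j\in\La$. Also, $S$ divides $x_j$, and $S_n$ divides
$$g+x_j-b_n=(g-b_n)(1-e+e\Theta_jO_{E_n,j}).$$
It remains to restore the free conditions. We have $x_j'\to0$ uniformly on the part of $\D$ near $\sigma(\theta)$, so $\|x_j'\|_\theta\to0$ by \eqref{local}. Lemma \ref{lem:sep}(a), for the pair $(SS_n,\theta)$, gives $y_j\in\La$ such that $\|y_j\|_\La\to0$, $SS_n$ divides $y_j$, and $\theta$ divides $y_j'-x_j'$. With $v_j=x_j-y_j$, the function $g+v_j$ satisfies $(C_1),\dots,(C_n)$.

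In both cases, $v_j$ and $v_j'$ tend to $0$ locally uniformly in $\D$ and a.e. on $\T$. Put $U_j(\ze)=P[\rho_n](r_j\ze)$. By \eqref{radial}, \eqref{logder} and \eqref{oej},
$$|v_j|+|v_j'|\le M e^{4U_j}\quad\text{a.e. on }\T,$$
where $M$ is a constant in the free case and $M=C\dist(\cdot,E_n)^{-2}$ in the pinned case. In either case $\log(1+M)\in L^1(m)$. Now
$$\log(1+|v_j|/\de)\le4U_j+\log\bigl(1+|v_j|e^{-4U_j}/\de\bigr).$$
The first term on the right has integral $4\|\rho_n\|$. The integral of the second tends to $0$ by dominated convergence. The same reasoning applies to $v_j'$, and \eqref{cost} follows.

Starting from $f_N$, we apply the claim for $n=N+1,N+2,\dots$. At the $n$th step we take $j$ so large that $\|v_j/\de\|_0$ and $\|v_j'\|_0$ are at most $4\|\rho_n\|+2^{-n}\de$, while $|v_j|\le2^{-n}\de$ on $\{|z|\le1-\de\}$. The resulting functions and their derivatives converge in $\cN^+$, and the limit $f$ has the required properties.
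\end{proof}

Apply the lemma with $N=0$ and $b_n=a_n$, starting from the zero function. Since the $\rho_n$ are mutually singular, we obtain $f_\circ\in\cN_1^+$ such that $S_{\mu_a}$ divides $f_\circ-a$ for every $a$, and $S_\tau$ divides $f_\circ'$. Then $S_\nu$ divides $f_\circ'$, by Theorem \ref{thm:two} (or trivially, if $f_\circ$ is constant). These properties persist if we add to $f_\circ$ any element of the vector space
$$\mathcal X=\{g\in\cN_1^+:\ S_\mu\text{ divides }g,\ \ S_\nu\text{ divides }g'\}.$$

\medskip\noindent{\it Step 3: the space $\mathcal X$ is large.}
For $g\in\cN^+$, $g\not\equiv0$, formula \eqref{canon} gives
\begin{equation}\label{mass}
\|s(g)\|=\inf_{0<r<1}D_r(g),\quad\text{where}\quad D_r(g):=\int_\T\bigl(\log|g(\ze)|-\log|g(r\ze)|\bigr)\,dm(\ze).
\end{equation}
We claim that there are nonzero functions $e_N\in\mathcal X$ with
\begin{equation}\label{almost}
\|s(e_N)-\mu\|\to0\quad\text{as }N\to\infty.
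\end{equation}
Take all $b_n=0$. Lemma \ref{lem:sep}(b) provides a nonzero $e\in\La$ that satisfies $(C_1),\dots,(C_N)$ and has $s(e)\le\mu$. Fix $r$ such that $D_r(e)<\|\mu\|+1/N$ and $e$ has no zeros on $r\T$. Let $e^\de$ be the function obtained from $e$ by Lemma \ref{lem:ind}. As above, $e^\de\in\mathcal X$. On $\T$ we have
$$|e^\de|\le(|e|+\de)\bigl(1+|e^\de-e|/\de\bigr),$$
while $e^\de\to e$ uniformly on $r\T$ as $\de\to0$. So, for small $\de$, the function $e_N:=e^\de$ is nonzero and
$$\|s(e_N)\|\le D_r(e_N)\le\|\mu\|+\frac1N+4\sum_{n>N}\|\rho_n\|.$$
Since $s(e_N)\ge\mu$, this proves \eqref{almost}.

Put $u_0=1$ and $u_j(z)=\int_0^zS_\nu(\xi)\xi^{j-1}d\xi$ for $j\ge1$. All the products $e_Nu_j$ belong to $\mathcal X$. Enumerate them as $g_1,g_2,\dots$. They have the following two properties.

\smallskip
(A) {\it If $\ka\ge0$ is singular and $S_{\nu+\ka}$ divides every $g_i'$, then $\ka=0$.}

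Indeed, $e_NS_\nu=(e_Nu_1)'-e_N'u_1$, so $\ka\le s(e_N)$ for all $N$. By \eqref{almost}, $\ka\le\mu$. Suppose that $\ka\ne0$. Then $e_N$ is nonconstant, and $\mu$ is concentrated on $\{e_N^*=0\}$. Theorem \ref{thm:two} gives
$$s(e_N)\ge(\nu+\ka)\big|_{\{e_N^*=0\}}\ge\mu+\ka,$$
which contradicts \eqref{almost}.

\smallskip
(B) {\it For $(\tau\times\tau)$-a.e. pair $(\ze,\xi)$, there is an $i$ with $g_i^*(\ze)\ne g_i^*(\xi)$.}

By Theorem \ref{thm:two}, all the $g_i^*$ exist $\tau$-a.e., and $\tau(\{e_N^*=0\})\le\|s(e_N)-\mu\|$. Since $\tau$ has no atoms, almost every pair satisfies $\ze\ne\xi$ and $e_N^*(\ze)\ne0$ for some $N$. If all the $g_i^*$ agreed at such a pair, we would have $u_j(\ze)=u_j(\xi)$ for every $j$. Let $\Gamma$ be an arc joining $\ze$ to $\xi$. Then $\int_\Gamma S_\nu z^j\,dm=0$ for all $j\ge1$, so $\chi_\Gamma S_\nu\in H^\infty$. This is impossible, because that function is nonzero and vanishes on an arc.

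\medskip\noindent{\it Step 4: a random perturbation.}
We use the following variant of the Frostman--Rudin theorem: {\it if $g,h\in\cN^+$ and $h\not\equiv0$, then $g+th\not\equiv0$ and $s(g+th)\le s(h)$ for almost every $t\in\C$.}

To prove it, we may assume that $g\not\equiv0$. After dividing by a common singular factor, we may also assume that $s(g)\perp s(h)$. Fix $R>0$ and put $u=\log\max\{|g|,R|h|\}$. By \eqref{mass} and Jensen's formula, the mean of $\|s(g+th)\|$ over the circle $|t|=R$ is at most
\begin{equation}\label{frost}
\int_\T\bigl(u(\ze)-u(r\ze)\bigr)\,dm(\ze)
\end{equation}
for each $r<1$. By \eqref{canon}, $u(r\ze)$ is bounded below by a function that converges in $L^1(m)$ as $r\to1$, minus
$$\min\{P[s(g)](r\ze),\,P[s(h)](r\ze)\}.$$
This minimum tends to $0$ in $L^1(m)$, because
$$\int_\T|P[s(g)-s(h)](r\ze)|\,dm(\ze)\to\|s(g)-s(h)\|=\|s(g)\|+\|s(h)\|.$$
By Fatou's lemma, the upper limit of \eqref{frost} is at most $0$. So $s(g+th)=0$ for almost every $t$, as required.

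Choose $c_i>0$ with $\|c_ig_i\|_0+\|c_ig_i'\|_0\le2^{-i}$. Let $t_1,t_2,\dots$ be independent random variables, with $t_i$ uniformly distributed in the disk $\{|t|\le c_i\}$. Put
$$f=f_\circ+\sum_it_ig_i.$$
The series and its derivative converge in $\cN^+$, so $f-f_\circ\in\mathcal X$. The events below are Borel, since $f$ and $f'$ depend continuously on $(t_i)$, and $s(g)$ is the weak-star limit of $(\log|g(\ze)|-\log|g(r\ze)|)\,dm(\ze)$.

Fix $i$ with $g_i'\not\equiv0$, and condition on all the variables except $t_i$. By the statement just proved, almost surely $f'\not\equiv0$ and $s(f')\le s(g_i')$. Almost surely this holds for all such $i$ at once. Since $s(f')\ge\nu$, property (A) gives $s(f')=\nu$.

Next, fix a pair $(\ze,\xi)$ and an index $i$ as in (B). Once the other variables are given, there is at most one value of $t_i$ for which $f^*(\ze)$ and $f^*(\xi)$ exist and coincide. By Fubini's theorem, almost surely
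$$(\tau\times\tau)\{(\ze,\xi):f^*(\ze)=f^*(\xi)\}=0.$$
In that case $\tau(\{f^*=a\})=0$ for every $a\in\C$.

Take any $f$ with both properties. For each $b\in\C$ we have $f^*=b$ almost everywhere with respect to $\mu_b$, because $S_{\mu_b}$ divides $f-b$. Theorem \ref{thm:two} now gives
$$s(f-a)=\Bigl(\tau+\sum_b\mu_b\Bigr)\Big|_{\{f^*=a\}}=\mu_a,\qquad a\in\C.$$
This completes the proof.

\section{Two examples}

The first example shows that Theorems \ref{thm:one} and \ref{thm:two} cannot be obtained by treating the factors of $f$ one at a time. The second concerns the Poisson integral in \eqref{tame}.

\medskip\noindent\textbf{Example 1.} Let $\rho_n$ place mass $16^{-n}$ at each root of unity of order dividing $8^n$, and let $\mu=\sum_{n\ge1}\rho_n$. This is a finite atomic measure, so $\mu\in\BC$. By Theorem \ref{thm:one}, $S_\mu$ is the inner factor of some $f\in\cN_1^+$. Every $\ze\in\T$ lies within distance $\pi8^{-n}$ of an atom of $\rho_n$, whence
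$$\int_\T\frac{d\mu(\xi)}{|\xi-\ze|^2}\ge\sum_n\frac{4^n}{\pi^2}=\infty.$$
Thus $S_\mu$ has a finite angular derivative at no point of $\T$ (see \cite{AC}), and so $S_\mu'\notin\cN$. Nevertheless, $S_\mu$ divides $f'$ by Theorem \ref{thm:two}.

\medskip\noindent\textbf{Example 2.} Let
$$h(z)=\sqrt{\frac{1+z}{1-z}},\qquad f=e^{ih}-1,$$
with the principal branch of the root. Since $h\in H^1$, the function $e^{ih}$ is outer. So is $h'(z)=(1+z)^{-1/2}(1-z)^{-3/2}$. Hence $f\in\cN_1^+$ and $f'$ is outer. The zeros of $f$ are
$$a_n=\frac{4\pi^2n^2-1}{4\pi^2n^2+1},\qquad n\ge1.$$
The pseudohyperbolic distance from $a_n$ to $a_{n+1}$ is at most $1/n$. The Blaschke factor $B$ of $f$ therefore satisfies $(1-|a_n|^2)|B'(a_n)|\le1/n$. Consequently, Corollary \ref{cor:gl} would be false if the right-hand side of \eqref{tame} were replaced by a positive constant.

\end{document}
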